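\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\spr}[1]{\langle #1 \rangle}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}

\title{On the norm principle for quadratic forms\\ and finite flat extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Knebusch's Norm Principle holds for every finite locally
free extension of a semi-local ring in which 2 is invertible.
If 2 is not invertible, it holds whenever the residue field extensions
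of characteristic 2 are simple. The form may be singular and the base
may be any LG ring. We also find the optimal number of factors when
2 is invertible and the residue fields are infinite, and we obtain
finite flat transfers for the cokernel of the spinor norm.
\end{abstract}

\section{Introduction}

Let $S/R$ be a finite locally free extension of commutative rings
and let $q$ be a quadratic form over $R$. Write $D_q(R)$ for the subgroup
of $R^*$ generated by the units which are values of $q$.
The Norm Principle is the inclusion $N^S_R(D_q(S))\subset D_q(R)$.
For fields it is a theorem of Knebusch \cite{KN}.
Over semi-local rings it was obtained by Zainoulline \cite{Za} in
characteristic $0$, for simple extensions and for extensions of regular
rings, and by Ojanguren, Panin and Zainoulline \cite{OPZ} for \'etale
extensions of Noetherian domains whose residue fields are infinite and
not of characteristic 2. Recently Gille and Neher \cite[\S11]{GN} proved it
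for \'etale extensions of arbitrary semi-local rings.
In these papers $q$ is nonsingular.

Here we deal with extensions which are neither \'etale nor generated by
one element. We prove that, if $\frac12\in R$, the Norm Principle holds for
\emph{every} finite locally free $R$-algebra $S$ (see Theorem~\ref{main}).
If 2 is not invertible, we need only that the residue field extensions of
$S/R$ of characteristic 2 be simple. This is automatic for \'etale algebras
and for algebras with one generator. We have not been able to decide
whether this last condition can be dropped (see \ref{limit}).
The form $q$ is arbitrary, and $R$ may be any LG ring.
If $\frac12\in R$ and the residue fields are infinite, the norm of a
represented unit is a product of exactly $n$ values of $q$, where $n$ is the
rank of $S$, and this number is optimal (see Theorem~\ref{exact}).

The proof does not deform $S$ into an \'etale algebra, which is in general
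impossible. We consider instead the elements $a\in S$ such that a small
perturbation of a vector $v$ by a multiple of $a$ does not change
$N^S_R(q(v))$ modulo $D_q$. They form a radical ideal. At a minimal prime
of its contraction to $R$ only the residue fields of $S$ matter, and these
can be generated by one element. A dilation argument, modelled on Quillen's
patching \cite{Qu}, then shows that the ideal is all of $S$.

Section~\ref{prelim} treats algebras with one generator and the passage to
infinite residue fields. The Norm Principle is proved in
Section~\ref{norm}, and the factors are counted in Section~\ref{count}.
The last section gives the application to the spinor group.

\section{Preliminary Lemmas}\label{prelim}

\begin{ntt}\label{lg}
A ring $A$ is an {\it LG ring} if every polynomial over $A$, in any number
of variables, which takes a non-zero value on each field $A/\m$ takes a
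unit value on $A$. Semi-local rings are LG rings. Finitely generated
projective modules of constant rank over an LG ring are free \cite{EG}.

A polynomial is {\it primitive} if its coefficients generate the unit ideal.
A product of primitive polynomials is primitive.
By a {\it U-ring} we mean an LG ring with infinite residue fields or,
equivalently, a ring on which every primitive polynomial takes a unit value.
We will use three constructions.
\begin{enumerate}
\item[(a)] If $A$ is an LG ring (resp.\ a U-ring), so is every $A$-algebra $B$
which is free of finite rank. Indeed, compose a polynomial over $B$ with
$N^B_A$ and use that the rings $B/\m B$ are semi-local.
\item[(b)] If $A$ is a U-ring, so is the localization $A[t]_{1+(t)}$,
since $t$ lies in its Jacobson radical.
\item[(c)] For any $A$, the localization $A(T)$ of $A[T]$ at all primitive
polynomials is a U-ring. To see this, clear denominators and substitute
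rapidly increasing powers of $T$ for the variables.
\end{enumerate}
\end{ntt}

\begin{ntt}\label{symbols}
{\it In this section $q$ is a quadratic form, possibly singular, on $V=A^m$,
and $e\in V$ is a vector with $q(e)=1$.}
We put $b(y,z)=q(y+z)-q(y)-q(z)$ and write $D$ for $D_q$.
A vector $v$ is {\it invertible} if $q(v)$ is a unit.
In that case we put $v^*=v/q(v)$, so that $q(v^*)=q(v)^{-1}$ and $v^{**}=v$.
Thus $D(A)$ consists of products of values of $q$. It contains the
squares of all units. For $y,z\in V$ put
$$
\spr{y,z}=1+b(y,z)+q(y)q(z),\qquad z^y=\frac{z+q(z)y}{\spr{y,z}},
$$
the latter when $\spr{y,z}$ is a unit. Up to signs these are the generic
norm and the quasi-inverse of the Jordan pair of $q$ (see \cite{Lo}).
Whenever the terms are defined we have
\begin{gather}
\spr{y,z}=\spr{z,y},\qquad \spr{\lambda y,z}=\spr{y,\lambda z},\label{sym}\\
q(v+z)=q(v)\spr{v^*,z},\qquad \spr{v,z}=q(v)q(v^*+z),\label{val}\\
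\spr{y+y',z}=\spr{y,z}\spr{y',z^y}.\label{coc}
\end{gather}
All of these follow by expanding. For (\ref{coc}) one uses
$q(z^y)=q(z)/\spr{y,z}$.
\end{ntt}

\begin{lem}\label{symlem}
If $A$ is a U-ring and $\spr{y,z}$ is a unit, then $\spr{y,z}\in D(A)$.
\end{lem}

\begin{proof}
The polynomial $w\mapsto q(w)q(y-w)\spr{w,z}$ is primitive. Choose $w$ at
which it is a unit. Then $\spr{y,z}=\spr{w,z}\spr{y-w,z^w}$, and both
factors lie in $D(A)$ by (\ref{val}).
\end{proof}

The next proof uses Euclidean division, as in \cite{KN}, \cite{Za} and
\cite{OPZ}. It is arranged so as to require no separability and no
regularity of $q$.

\begin{lem}\label{mono}
Let $A$ be a U-ring and $B=A[t]/(\chi)$, where $\chi$ is monic of degree $n$.
Then $N^B_A(D(B))\subset D(A)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n\le 1$ being clear.
Represent a vector of $V_B$ by $x(t)\in V[t]$ of degree at most $n-1$ and write
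$$
p(t)=q(x(t))=\chi(t)h(t)+u(t),\qquad \deg u\le n-1 .
$$
We form resultants by regarding $p,\chi,h,u$ as binary forms of degrees
$2n-2$, $n$, $n-2$, $n-1$. The top coefficient $c$ of $h$ is that of $p$,
so it is a value of $q$. Put
$$
G(x)=c\cdot\Res(\chi,u)\Res(h,u).
$$
This is a polynomial in the coefficients of $x$, and it is primitive.
Indeed, over an algebraically closed field take $x=(t^{n-1}+\lambda)e$.
Then $h$ is monic and independent of $\lambda$, and $G(x)$ is the product of
the $(\xi^{n-1}+\lambda)^2$ over the roots $\xi$ of $\chi h$.

Suppose first that $G(x)$ is a unit. We have $\Res(\chi,u)=N^B_A(q(x))$ and
\begin{equation}\label{res}
\Res(u,p)=\Res(u,\chi h)=\Res(\chi,u)\Res(h,u).
\end{equation}
The unit $\Res(h,u)$ is $c^{n-1}$ times the norm of $q(x)$ from $A[t]/(h)$,
so it lies in $D(A)$ by induction. Since $\Res(\chi,u)$ is a unit, $u$ is
primitive, and $u(a)$ is a unit for some $a\in A$. Put
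$\tilde u=t^{n-1}u(a-1/t)$ and $\tilde x=t^{n-1}x(a-1/t)$. The leading
coefficient of $\tilde u$ is $u(a)$. By the $SL_2$-invariance of the
resultant, the unit $\Res(u,p)$ is $u(a)^{2n-2}$ times the norm of
$q(\tilde x)$ from $A[t]/(\tilde u)$. It too lies in $D(A)$ by induction.
Now (\ref{res}) gives $N^B_A(q(x))\in D(A)$.

Let $v\in V_B$ be any invertible vector. For invertible $w$, formulas
(\ref{sym}) and (\ref{val}) give
$$
q(v)q(v^*+w)=q(w)q(w^*+v).
$$
So it is enough to find $w$ such that $G(w)$, $G(v^*+w)$ and $G(w^*+v)$ are
units. The first two are primitive polynomials in the coefficients of $w$.
The third is a polynomial divided by a power of $N^B_A(q(w))$. Its numerator
is primitive, because over an algebraically closed field $w\mapsto w^*$
permutes the dense set of invertible vectors. Hence $w$ exists.
\end{proof}

To deal with finite residue fields we use towers of cubic extensions,
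a device employed for Springer's theorem in \cite{Sc}.

\begin{lem}\label{ternary}
Let $A$ be an LG ring and $Q$ a primitive quadratic form on $W=A^3$.
Let $C$ be its even Clifford algebra and $\nu\colon C\to A$,
$\nu(g)=g\bar g$, its norm. Then $\nu(C^*)\subset D_Q(A)$.
\end{lem}

\begin{proof}
The form $Q$ has a unit value, so $D_Q(A)$ contains the squares of units.
Write $[g]$ for the class of $g\in C$ in $C/A=\Lambda^2W$. If $y\in W$ and
$y\wedge[g]=0$, then $yg\in W$ and $Q(yg)=Q(y)\nu(g)$.

Fix $c\in C^*$ and consider the form $\phi(g,w)=\nu(g)-\nu(c)w^2$ on
$C\oplus A$, with polar form $b_\phi$. The linear maps
$\rho_u(x)=\phi(u)x-b_\phi(x,u)u$ preserve the zero set of $\phi$.
For $u_1,u_2\in C\oplus A$, $y_1,y_2\in W$ and a linear form $\ell$ on $W$ put
$$
(c',w)=\rho_{u_2}\rho_{u_1}(c,1),\qquad c''=y_1y_2c',
$$
and let $y_3\in W$ be the contraction of $[c'']$ with $\ell$.
Then $y_3\wedge[c'']=0$, so
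$$
Q(y_3c'')=Q(y_1)Q(y_2)Q(y_3)w^2\nu(c).
$$
It suffices to make the polynomial $wQ(y_1)Q(y_2)Q(y_3)$ in
$u_1,u_2,y_1,y_2,\ell$ a unit. Since $A$ is an LG ring, we may assume for this
that $A$ is a field.

Call $g$ {\it good} if $[g]\ne0$ and $Q$ does not vanish on the plane defined by
$[g]$. We must arrange that $wQ(y_1)Q(y_2)\neq0$ and that $c''$ is good;
a suitable $\ell$ then exists. Fix $y_1$ with $Q(y_1)\ne0$. Unless stated
otherwise take $u_1=u_2=(1,0)$, so that $(c',w)=(c,1)$.

If $c$ is good, take $y_2=y_1$. If $c$ is a scalar, choose $y\notin Ay_1$
orthogonal to $y_1$, and take for $y_2$ one of $y$, $y_1+y$ on which $Q$ is
non-zero.

In the remaining case $c=a+yz$, where $y,z$ span a plane on which $Q$
vanishes. We may assume $b_Q(y_1,y)=0$. Note that $\nu(c)=a^2\ne0$.
If $b_Q(y_1,z)=0$, take $y_2=y_1+y$. Then
$[c'']=y\wedge(Q(y_1)z-ay_1)$, and $Q$ has the value $a^2Q(y_1)$ on the
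second vector, so $c''$ is good.
Suppose that $b_Q(y_1,z)\ne0$. The vectors $(c,1)$, $(y_1z,0)$, $(a,1)$ are
zeros of $\phi$, and $b_\phi$ takes the value $a\,b_Q(y_1,z)\neq 0$ on each
consecutive pair. For zeros $x,x'$ of $\phi$ one has
$\rho_{x-x'}(x)=-b_\phi(x,x')x'$. So we can choose $u_1,u_2$ such that $(c',w)$
is a non-zero multiple of $(a,1)$, and then choose $y_2$ as in the scalar case.
\end{proof}

\begin{lem}\label{cubic}
Let $A$ be an LG ring and $B=A[t]/(\chi)$, where $\chi$ is a monic cubic.
Then $N^B_A(D(B))\subset D(A)$.
\end{lem}

\begin{proof}
Let $v=v_0+v_1t+v_2t^2$ be invertible, with $v_i\in V$. Let $Q$ be the pull-back
of $q$ along $(v_0,v_1,v_2)\colon W=A^3\to V$. Then $q(v)=Q(w)$ for some
$w\in W_B$. So $Q$ is primitive, and $Q(w_0)$ is a unit for some $w_0\in W$.
With the notation of Lemma~\ref{ternary}, $g=w_0w$ is a unit of $C\otimes B$.
The regular representation of $B$ turns it into a matrix $\gamma\in GL_3(C)$.

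There is a multiplicative polynomial map $\Nrd\colon M_3(C)\to A$ which
sends a triangular matrix to the product of the norms of its diagonal entries
and restricts to $N^B_A\circ\nu$ on $C\otimes B$. Indeed, take all
coefficients to be indeterminates over $\mathbb Z$. Then $C$ is an order in
a quaternion algebra, and the reduced norm of the generic matrix is integral,
hence a polynomial over $\mathbb Z$. The stated identities hold over the
algebraic closure of the field of fractions, and they specialize to $A$.

Let $(a_1,a_2,a_3)$ be the first column of $\gamma$. Artinian rings have
stable range one, so the polynomial $\nu(a_1+c_2a_2+c_3a_3)$ in $c_2,c_3\in C$
takes a non-zero value over each residue field of $A$. It therefore takes a unit
value over $A$. Thus elementary row operations make the first entry a unit
and clear the rest of the column. Repeating this, we make $\gamma$
triangular. Hence $Q(w_0)^3N^B_A(q(v))=\Nrd(\gamma)$ lies in $\nu(C^*)$.
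We conclude by Lemma~\ref{ternary}, since $D_Q(A)\subset D(A)$.
\end{proof}

\begin{lem}\label{descent}
If $A$ is an LG ring, then $A^*\cap D(A(T))=D(A)$.
\end{lem}

\begin{proof}
Let $c$ belong to the left hand side. Then $c\in D(A[T,1/g])$ for a primitive
$g\in A[T]$, of degree $d$, say. By the Chinese remainder theorem there are
rings $Z_0=\mathbb Z$ and $Z_{i+1}=Z_i[t]/(\chi_i)$, with $\chi_i$ a monic cubic,
such that $Z_i/pZ_i$ is a field for every $i$ and every prime $p\le d$.
For large $j$ all residue fields of the LG ring $A_j=A\otimes Z_j$ have more
than $d$ elements. So $g$ takes a unit value on $A_j$, and $c\in D(A_j)$.
Lemma~\ref{cubic} gives $c^{3^j}\in D(A)$, whence $c\in D(A)$.
\end{proof}

\section{The Norm Principle}\label{norm}

\begin{ntt}\label{setup}
Let $q$ be a quadratic form, possibly singular, on a finitely generated
projective $R$-module $V$. For an integer $n$ let $D^n_q(R)$ be the set of
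products of $d$ unit values of $q$, over all $d\equiv n \bmod 2$.
Let $S$ be a finite commutative $R$-algebra and $M$ an $S$-module which is
locally free of rank $n\ge1$ over $R$. For any $R$-algebra $A$ and
$s\in S_A=S\otimes_RA$ let $N(s)\in A$ be the determinant of $s$ on $M_A$.
The main case is $M=S$, where $N=N^S_R$. Consider the condition
\begin{enumerate}
\item[$(*)$] {\it for every prime $\mathfrak P$ of $S$ containing $2$, with inverse
image $\p$ in $R$, the field $\kappa(\mathfrak P)$ is generated by one
element over $\kappa(\p)$.}
\end{enumerate}
It is stable under base change. It holds if $\frac12\in R$, if $S$ is
\'etale, and if $S$ is generated by one element.
\end{ntt}

Our main result is

\begin{thm}\label{main}
Let $R$ be an LG ring and let $S$ satisfy $(*)$. Then
$$
N(q(v))\in D^n_q(R)
$$
for every $v\in V_S$ with $q(v)\in S^*$. In particular, if $S$ is locally free
of rank $n$, then
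$$
N^S_R(D_q(S))\subset D_q(R)\quad\text{and}\quad
N^S_R(D^0_q(S))\subset D^0_q(R).
$$
\end{thm}

For example, let $\frac12\in R$ and let $\theta_1,\dots,\theta_m$ be commuting
$n\times n$ matrices over $R$. Taking $S=R[\theta_1,\dots,\theta_m]$ we see that
$\det q(\theta_1,\dots,\theta_m)$ lies in $D^n_q(R)$ whenever it is a unit.

\begin{ntt}\label{reduction}
We begin with some reductions. By \ref{lg} the module $M$ is free over $R$.
Write $v$ as a sum of $m$ decomposable tensors and pull $q$ back along the
resulting map $R^m\to V$. This allows us to assume $V=R^m$.
Since $q(v)$ acts invertibly on each $M/\m M$, the form $q$ is primitive, so
$q(e)$ is a unit for some $e\in V$. For $q'=q/q(e)$ we have
$N(q(v))=q(e)^nN(q'(v))$ and $D_{q'}(R)\subset D^0_q(R)$.
So we may assume $q(e)=1$, as in \ref{symbols}, and we have to show that
$N(q(v))\in D(R)$. By Lemma~\ref{descent} we may replace $R$ by $R(T)$.

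{\it Until the end of the proof, $R$ is a U-ring, $V=R^m$, $q(e)=1$, and
$s_1,\dots,s_l$ generate $S$ as an $R$-module.}
\end{ntt}

\begin{ntt}\label{negl}
Let $A$ be an $R$-algebra which is a U-ring, let $J$ be its Jacobson radical,
and put $\V=V\otimes_RS_A$. For $y\in\V$ and $z\in J\V$ the element
$\spr{y,z}\in1+JS_A$ is a unit, because $S_A$ is finite over $A$. Set
$$
\{y,z\}=\text{the class of }N\spr{y,z}\text{ in }A^*/D(A).
$$
By (\ref{sym}) and (\ref{coc}),
\begin{equation}\label{bi}
\{y+y',z\}=\{y,z\}\{y',z^y\},\qquad
\{y,z+z'\}=\{y,z\}\{y^z,z'\}.
\end{equation}
We call $a\in S$ {\it negligible} if $\{y,az\}=1$ for all such $A$, $y$ and $z$.
The set of negligible elements is denoted by $\n$.
\end{ntt}

\begin{lem}\label{one}
If $\theta\in S_A$, $y(t)\in V_A[t]$ and $z(t)\in JV_A[t]$, then
$\{y(\theta),z(\theta)\}=1$.
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $\theta$ on $M_A$. Put
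$B=A[t]/(\chi)$ and $p(t)=\spr{y(t),z(t)}$. Then
$N(p(\theta))=\Res(\chi,p)=N^B_A(p)$. The image of $p$ is a unit of the U-ring
$B$, so Lemmas \ref{symlem} and \ref{mono} apply.
\end{proof}

\begin{lem}\label{radical}
The set $\n$ is a radical ideal of $S$. Moreover, $\{y,z\}$ depends only on
$y$ and on the class of $z$ modulo $\n J\V$.
\end{lem}

\begin{proof}
Clearly $S\n\subset\n$. The second formula in (\ref{bi}) shows that $\n$ is
closed under addition, and it also gives the last assertion.

It remains to show that $a^2\in\n$ implies $a\in\n$. For $z\in aJ\V$ we have
$$
z^y-z=\frac{q(z)y-\big(b(y,z)+q(y)q(z)\big)z}{\spr{y,z}}\in a^2J\V .
$$
So the first formula in (\ref{bi}) becomes $\{y+y',z\}=\{y,z\}\{y',z\}$.
We want to prove that $\{y,z\}=1$ for all $y$. By the second formula it is
enough to treat $z=as_jz_0$ with $z_0\in JV_A$. By additivity in $y$ it is
then enough to treat $y=s_iy_0$ with $y_0\in V_A$. In this case
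$\{y,z\}=\{y_0,\theta z_0\}$ with $\theta=as_is_j$, by (\ref{sym}). This is $1$
by Lemma~\ref{one}.
\end{proof}

\begin{ntt}
Let $Y_1,\dots,Y_l,Z_1,\dots,Z_l$ be vectors with independent indeterminate
coordinates, and write $X$ for the family of these $2lm$ indeterminates. Put
$$
Y=\sum s_iY_i,\qquad Z=\sum s_iZ_i,\qquad f(X)=N\spr{Y,Z}\in R[X].
$$
Then $f(0)=1$. For a prime $\p$ of $R$ let $O_\p$ be the local ring of $R[X]$
at $(\p,X)$. It is obtained from $R_\p[X]$ by inverting the polynomials with
constant term $1$, and these are not zero divisors.
\end{ntt}

\begin{lem}\label{dilation}
If $f\in D(O_\p)$, then some element of $R\smallsetminus\p$ is negligible.
\end{lem}

\begin{proof}
Clearing denominators, we get an identity $g^2f=\prod_jq(w_j)$ in $R_\p[X]$
with $g(0)=1$. It follows that $\prod_jq(w_j(0))=1$. So by (\ref{val})
$$
g^2f=\prod_j\spr{\eta_j,\zeta_j},\qquad
\eta_j=w_j(0)^*,\quad \zeta_j=w_j-w_j(0).
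$$
By (\ref{sym}) we can move the denominator of $\eta_j$ into $\zeta_j$ and assume
that $\eta_j$ comes from $V$. Now substitute $rX$ for $X$. For suitable
$r\in R\smallsetminus\p$ the new $g$ and $\zeta_j$ lift to polynomials over $R$
with constant terms $1$ and $0$, respectively. The difference of the two sides
is then a polynomial over $R$ without constant term which vanishes over $R_\p$.
A second substitution of the same kind kills it. Since $f(rX)=N\spr{Y,r^2Z}$,
we obtain, after renaming, an element $r\notin\p$ and an identity in $R[X]$
\begin{equation}\label{ident}
g(X)^2\,N\spr{Y,r^2Z}=\prod_j\spr{\eta_j,\zeta_j(X)},\qquad g(0)=1 .
\end{equation}

We claim that $r^2$ is negligible. Let $g_0(Y_1,\dots,Y_l)$ be obtained from
$g$ by putting all $Z_i=0$. Let $A$ be as in \ref{negl}, and let
$y=\sum s_iy_i$ and $z=\sum s_iz_i$ with $y_i\in V_A$ and $z_i\in JV_A$.
Suppose that $g_0(y_1,\dots,y_l)$ is a unit. Then the left hand side of
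(\ref{ident}), evaluated at the $y_i$ and $z_i$, is a unit. Hence so is each
factor on the right, and Lemma~\ref{symlem} gives $\{y,r^2z\}=1$.

Since $g_0$ is primitive and $A$ is a U-ring, every tuple $(y_i)$ is a sum of
two tuples at which $g_0$ is a unit. Let $y=y'+y''$ be the corresponding
decomposition. As $(r^2z)^{y'}\in r^2J\V$, the case just treated gives
$$
\{y,r^2z\}=\{y',r^2z\}\{y'',(r^2z)^{y'}\}=1 .
$$
This proves the claim.
\end{proof}

\begin{prop}\label{all}
If $S$ satisfies $(*)$, then $\n=S$.
\end{prop}

\begin{proof}
Suppose not. The inverse image $\mathfrak a$ of $\n$ in $R$ is then a proper
radical ideal. Let $\p$ be a minimal prime over it, so that
$\mathfrak aR_\p=\p R_\p$. The field $k=\kappa(\p)$ is infinite, since $R/\p$
has an infinite residue field. Thus $O_\p$ is a U-ring.

We claim that there is an extension $k'/k$ of odd degree such that
$S\otimes_Rk'$ modulo its nilradical is generated over $k'$ by one element.
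Over an infinite field, a finite product of finite simple field extensions is
generated by one element: translate the generators until their minimal
polynomials are distinct. So in characteristic $0$, and by $(*)$ in
characteristic $2$, we can take $k'=k$. In odd characteristic a generator exists
over the perfect closure of $k$, hence over a finite purely inseparable
extension $k'$. This proves the claim.

Write $k'/k$ as a tower of simple extensions and lift their minimal
polynomials to monic polynomials. We obtain a tower over $R_\p$ whose top $R'$
is local, free of rank $[k':k]$, and satisfies $R'/\p R'=k'$.
Let $\n'$ be the ideal of negligible elements of the $R'$-algebra
$S'=S\otimes_RR'$. By definition it contains the image of $\n$. So it contains
$\p S'$ and, by Lemma~\ref{radical}, the radical of $\p S'$. Therefore
$$
S'=R'[\theta]+\n'\quad\text{for some }\theta\in S'.
$$
Choose $p_i\in R'[t]$ with $s_i\equiv p_i(\theta) \bmod \n'$, and put
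$y(t)=\sum p_i(t)Y_i$ and $z(t)=\sum p_i(t)Z_i$.

Consider the U-ring $A=O_\p\otimes_{R_\p}R'$. Its Jacobson radical $J$ contains
the indeterminates $X$. So $Y$ and $Z$ lie in $J\V$, and they are congruent to
$y(\theta)$ and $z(\theta)$ modulo $\n'J\V$. Lemmas \ref{radical} and \ref{one}
give
$$
\{Y,Z\}=\{Y,z(\theta)\}=\{z(\theta),Y\}=\{z(\theta),y(\theta)\}=1,
$$
that is, $f\in D(A)$. Applying Lemma~\ref{mono} to each step of the tower we get
$f^{[k':k]}\in D(O_\p)$. The exponent is odd, so $f\in D(O_\p)$.
By Lemma~\ref{dilation} this contradicts $\mathfrak a\subset\p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Make the reductions of \ref{reduction} and put
$$
F(t)=N\big(q(v+t(e-v))\big)\in R[t].
$$
We must show that $F(0)\in D(R)$. By (\ref{val}),
$$
F(t)=F(0)\cdot N\spr{v^*,t(e-v)}=N\spr{e,(t-1)(e-v)} .
$$
By Proposition~\ref{all} the element $1$ is negligible. Use this for the
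U-rings $R[t]_{1+(t)}$ and $R[t]_{1+(t-1)}$. We obtain $g_0,g_1\in R[t]$ with
$g_0(0)=g_1(1)=1$ such that
$$
F(t)/F(0)\in D(R[t,1/g_0]),\qquad F(t)\in D(R[t,1/g_1]).
$$
The polynomial $g_0g_1$ is primitive, so it takes a unit value at some $a\in R$.
Then $F(a)/F(0)$ and $F(a)$ both lie in $D(R)$. Hence so does $F(0)$.
\end{proof}

\begin{ntt}\label{limit}
By transitivity of the norm, the Norm Principle also holds for towers of finite
locally free extensions satisfying $(*)$. This includes all finite field
extensions. We do not know whether it holds for every finite locally free
extension when 2 is not invertible.

Any proof would have to use more about $N$ than we did. We used only that $N$
is a homogeneous multiplicative polynomial map with
$N(p(\theta))=\Res(N(t-\theta),p)$, and for such maps $(*)$ cannot be omitted.
Take $R=\mathbb F_2(a,b,c)$, $S=R(\sqrt b,\sqrt c)$ and $N(x)=x^2$, and let $q$
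be the norm form of the quaternion division algebra $[a,b)$. Then $q_S$ is
hyperbolic, so it represents $\sqrt c$. But $N(\sqrt c)=c$ is not in $D_q(R)$,
because the non-zero values of $q$ have even $c$-adic valuation.
\end{ntt}

\section{The number of factors}\label{count}

Over a field, Knebusch's argument writes the norm of a value as a product of
$n$ values. The proof above gives no bound, but the same bound can be
recovered afterwards.

\begin{thm}\label{exact}
Let $R$ be an LG ring with infinite residue fields and $\frac12\in R$.
Let $S$ be a locally free $R$-algebra of rank $n\ge1$, let $q$ be a quadratic
form over $R$, and let $q(v)\in S^*$. Then
$$
N^S_R(q(v))=q(v_1)\cdots q(v_n)\quad\text{for some }v_1,\dots,v_n\in V.
$$
\end{thm}

Fewer factors do not suffice. Let $R=\mathbb C((x_1))\cdots((x_n))$, let $S=R^n$,
and let $q$ be the diagonal form with coefficients $x_1,\dots,x_n$. Each
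non-zero value of $q$ is some $x_i$ times a square, while $x_1\cdots x_n$ is the
norm of a value of $q_S$.

\begin{ntt}\label{wall}
We use bilinear forms of the kind which Wall \cite{Wa} attaches to isometries.
A {\it triple} $(P,B,\varphi)$ consists of a free module $P$ of finite rank, a
linear map $\varphi\colon P\to V$ and a bilinear form $B$ on $P$ with
$B(x,x)=q(\varphi x)$. Its sum with a triple $(P_0,B_0,\varphi_0)$ is
$(P\oplus P_0,B',\varphi+\varphi_0)$, where
$$
B'\big((x,x_0),(y,y_0)\big)=B(x,y)+b(\varphi x,\varphi_0y_0)+B_0(x_0,y_0).
$$
We have $\det B'=\det B\det B_0$. In particular, a product of $d$ values of $q$
is the determinant of a triple of rank $d$.
\end{ntt}

\begin{proof}[Proof of Theorem \ref{exact}]
Write $v$ in a basis of $S$ and pull $q$ back as in \ref{reduction}. We may then
assume that $V=R^n$ and that $q$ is primitive. Since Theorem~\ref{main} allows
singular forms, the unit $c=N^S_R(q(v))$ is the determinant of a triple
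$(P,B,\varphi)$ of rank $d\equiv n\bmod 2$.

Choose a surjection $\varphi_0\colon P_0\to V$ with $P_0$ free of even rank, and
let $\beta$ be the symmetric matrix of $q\circ\varphi_0$. Each alternating
matrix $\alpha$ gives a triple with $B_0=\beta+\alpha$. Form the sum as in
\ref{wall}. The module $K=\ker(\varphi+\varphi_0)$ is free of even rank, and
$B'|_K$ is alternating.

We claim that the polynomial $H(\alpha)=\det(B'|_K)$ is primitive. We check this
over a field. Let $K_1=\ker\varphi$ be the kernel of $K\to P_0$. Since $K\to P$ is
onto and $B$ is non-degenerate, $K_1$ meets the radical of $B'|_K$ trivially.
If this radical is non-zero, its dimension is at least 2, so there are linear
forms $\lambda,\mu$ on $K/K_1$ which are independent on it. By changing $\alpha$
we can add $\lambda\wedge\mu$ to $B'|_K$. This replaces the radical by its
intersection with $\ker\lambda\cap\ker\mu$. Repeating the step proves the claim.

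For an invertible alternating matrix $\omega$ take
$\alpha=\frac12(\omega+\beta\omega^{-1}\beta)$, so that
$$
B_0=\tfrac12(\beta+\omega)\,\omega^{-1}(\beta+\omega).
$$
Over an algebraically closed field, $\det\omega$, $\det(\beta+\omega)$ and
$H(\alpha)$ are non-zero for $\omega=\tau\omega_0$ and almost all scalars $\tau$,
provided that $\omega_0$ is invertible and is not a zero of the highest
homogeneous part of $H$ over that field. As $R$ is a U-ring, we can choose
$\omega$ over $R$ such that all three are units. Then $\det B_0$ and $H(\alpha)$
are squares of units, since alternating matrices have square determinants.
The module $\{x\mid B'(K,x)=0\}$ is a complement of $K$ and maps
isomorphically onto $V$. Restricting $B'$ to it, we get a bilinear form $B_1$ on
$V$ with $B_1(x,x)=q(x)$ and $\det B_1\in c\,(R^*)^2$.

The product of the leading principal minors of $(B_1(v_i,v_j))$ is a primitive
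polynomial in $v_1,\dots,v_n\in V$. Indeed, work over an infinite field and let
$n\ge2$. The hyperplanes $B_1(v_1,\cdot)=0$ with $q(v_1)\ne0$ are infinite in
number, $B_1$ is non-degenerate on each of them, and $q$ vanishes on at most
two. So we can choose $v_1$ and proceed by induction on $n$.
Choose the $v_i$ over $R$ such that all these minors are units. Modifying each
$v_j$ by the preceding vectors, we arrange that $B_1(v_i,v_j)=0$ for $i<j$.
Then $q(v_1)\cdots q(v_n)\in c\,(R^*)^2$, and it remains to rescale $v_1$.
\end{proof}

\section{Transfers for the spinor group}

\begin{ntt}
Let $R$ be a semi-local ring with $\frac12\in R$ and let $q$ be a nonsingular form
of rank at least 2. For a semi-local $R$-algebra $A$, the image of the spinor
norm $SO_q(A)\to A^*/(A^*)^2$ is $D^0_q(A)/(A^*)^2$
(see \cite[III.3.21]{Ba} or \cite{GN}). The cohomology sequence of
$1\to\mu_2\to Spin_q\to SO_q\to1$ therefore identifies the cokernel
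$\mathcal F(A)=A^*/D^0_q(A)$ with the kernel of
$H^1_{et}(A,Spin_q)\to H^1_{et}(A,SO_q)$.

The proof of Grothendieck's conjecture for $Spin_q$ in \cite{OPZ} rests on
transfers for $\mathcal F$. They were available there for \'etale algebras only,
which made an \'etale version of the geometric presentation lemma necessary.
They exist in general.
\end{ntt}

\begin{thm}
For every locally free $R$-algebra $S$ of rank $n\geq 1$ the norm induces a
homomorphism $\mathcal F(S)\to\mathcal F(R)$. If $n$ is odd, the map
$$
H^1_{et}(R,Spin_q)\to H^1_{et}(R,SO_q)\times H^1_{et}(S,Spin_q)
$$
has trivial kernel.
\end{thm}

\begin{proof}
The first assertion is the inclusion $N^S_R(D^0_q(S))\subset D^0_q(R)$ of
Theorem~\ref{main}. The composite
$\mathcal F(R)\to\mathcal F(S)\to\mathcal F(R)$ is the $n$-th power map, and
$\mathcal F(R)$ is killed by 2. So for odd $n$ the map
$\mathcal F(R)\to\mathcal F(S)$ is injective, which is the second assertion.
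\end{proof}

\end{document}
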